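\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\pt}{\mathfrak{P}}
\newcommand{\dirac}{\mathsf{D}}
\newcommand{\Rf}{\mathsf{R}}
\newcommand{\Ff}{\mathsf{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kr}{\mathrm{ker}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large A short proof that time-sliced path integrals\\ converge to the heat kernel}\\[1ex]
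Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fine and Sawin proved that, on a tame Riemannian manifold, the time-sliced
products of an approximate propagator converge uniformly to the heat kernel of
a generalized Laplacian. This paper gives a short proof in the same generality.
Young's device of removing one point of a partition at a time replaces the
delicate Gaussian estimates of the original proof by a single crude one. The
argument assumes nothing about the heat kernel, not even its existence, and it
improves the exponent of the mesh in the error bound from $1/4$ to the sharp
value $1/2$. The application to the local index theorem for twisted Dirac
operators is included.
\end{abstract}

\section*{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Fine
and Sawin~\cite{FS16}, which makes Feynman's time slicing rigorous in imaginary
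time. That theorem concerns a generalized Laplacian $\Delta$ on a vector bundle
over a compact, or more generally tame, Riemannian manifold. It makes three
assertions. The products of an approximate semigroup of kernels over the
partitions $P$ of $[0,t]$ converge uniformly, at a definite rate, as the mesh
$|P|$ tends to zero. If the kernels approximately solve the heat equation, the
limit is the heat kernel of $\Delta$. Finally, discretizing the action, with two
curvature corrections, produces such kernels. These are Thms.~2.1, 2.2 and~3.1
of~\cite{FS16}, and they carry the same numbers below. As there, $\Delta$ need
not be self-adjoint, the partitions are arbitrary, and the existence of the heat
kernel is part of the conclusion. The error bound $t^{5/4}|P|^{1/4}$ improves to
$t|P|^{1/2}$.

Fine and Sawin, who give a further account in~\cite{FS18}, apply their
construction to prove the local index theorem by steepest descent. For
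completeness the last part of this paper derives that theorem too. It uses
Getzler's argument~\cite{Get86}, in the form based on transport
equations~\cite{BGV04,Roe98}, and claims no novelty for it.

Other proofs that time-sliced kernels converge treat compact manifolds and start
from the heat kernel. B\"ar and Pf\"affle~\cite{BP08} use Chernoff's theorem and
obtain uniform convergence along suitable sequences of partitions.
B\"ar~\cite{Bar12} and Ludewig~\cite{Lud16,Lud18} allow general partitions. They
compare each factor with the true heat kernel, using its short-time expansion
and bounds in terms of the scalar heat kernel. (This gives Ludewig finer
estimates far from the diagonal than those sought here.) None of that input is
needed below. Apart from calculus and local Riemannian geometry, the convergence
proof quotes only parabolic regularity, to see that the limit is smooth.

The combinatorial step is due to Young~\cite{You36}. Lyons~\cite{Lyo98} used it
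for almost multiplicative functionals, and Thm.~\ref{th:limit} is a relative of
the non-commutative sewing lemma of Feyel, de La Pradelle and
Mokobodzki~\cite{FLM08}. The plan of passing from approximate heat kernels to
approximate semigroups by Duhamel's formula is that of~\cite{FS16}. The
contribution here is to see that Young's step makes most of the analysis in that
plan unnecessary.

\subsection*{Technical Introduction}

Suppose kernels are measured by norms satisfying
$\norm{K*K'}_{(s+t)}\le\kappa\norm{K}_{(s)}\norm{K'}_{(t)}$, and that $K(t)$ is
a semigroup up to an error $\OO(t^{3/2})$. Once the time-sliced products are
known to be bounded, a telescoping sum shows that they converge. The obstacle is
that estimating $n$ factors one at a time costs $\kappa^{n-1}$.

Fine and Sawin cut the partition in the middle and induct. Each cut multiplies
the error bound by $2^{-1/2}\kappa^2$, so they need $\kappa$ close to $1$. They
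achieve $\kappa=1+\OO(\sqrt t)$ by means of a fourth-order law of cosines and
three nested classes of kernels. A second induction then treats refinements, and
a separate argument with two scales of partition treats long times.

The proof below merges two short adjacent intervals instead. A merger changes
the product by a product of three factors, of which the middle one is small and
the outer ones need only be bounded. The changes are summable, and $\kappa$
affects only the constants. Since any $\kappa$ will do, one Gaussian majorant
suffices to define the norm, and the same norm serves for all $t$.

Sect.~\ref{sc:kernel} sets up this norm. Sect.~\ref{sc:limit} proves convergence
and identifies the limit. Sect.~\ref{sc:laplace} treats the discretized action.
A second saving occurs there: the heat equations in the two variables may be
checked on two different nearby kernels, so one short computation gives both.
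Sect.~\ref{sc:index} contains the index theorem.

\section{Approximate kernels}\label{sc:kernel}

\subsection{Tame data and normal coordinates}\label{ss:tame}

Let $M$ be a complete Riemannian manifold of dimension $m$ with distance $d$,
let $\VV$ be a vector bundle over $M$ with a fiber metric, and let $\Delta$ be a
generalized Laplacian on $\VV$, all smooth. In a trivializing chart,
\begin{equation}\label{eq:delta}
\Delta=g^{ij}\partial_i\partial_j+\alpha^i\partial_i+\beta
=g^{ij}\bigl(\nabla_i\nabla_j-\Gamma_{ij}^k\nabla_k\bigr)-V,
\qquad \nabla_i=\partial_i+\omega_i,
\end{equation}
for a unique connection $\nabla$ and endomorphism $V$. Neither need respect the
fiber metric.

\begin{definition}
The data are \emph{tame} if there is an atlas of trivializing charts such that
every ball of some fixed radius lies in one chart and, uniformly over the
charts, $g$ and $g^{-1}$ have bounded derivatives of orders $0$ to $6$, the
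coefficients $\alpha^i,\beta$ have bounded derivatives of orders $0$ to $2$, and
the fiber metric is equivalent to the Euclidean one.
\end{definition}

This is the definition of~\cite{FS16}, with completeness and the fiber metric
made explicit. That paper states its kernel estimates in charts and uses them on
$M\times M$; here they are read on $M\times M$ from the outset. Assume tameness
throughout. Constants in kernel estimates depend only on the tame bounds, on the
radius $D$ chosen below, and on the constants in the hypotheses at hand.

Comparing coefficients in Eq.~\eqref{eq:delta} shows that $V$, the curvature
$\Omega$ of $\nabla$, and their first covariant derivatives are bounded. The
differential equations for geodesics and parallel transport then give a
$D_*\in(0,1]$ such that the following standard facts hold uniformly on the ball
of radius $5D_*$ about any point $y$. Normal coordinates $x$ exist, and in them
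$g$ and $g^{-1}$ have three bounded derivatives. The parallel transport
$\pt_{xy}\colon\VV_y\to\VV_x$ along the minimal geodesic is bounded. The density
$\theta=\theta_y(x)=\det^{1/2}g$ is at most $2$, and
\begin{equation}\label{eq:normal}
g_{ij}=\delta_{ij}+\OO(|x|^2),\quad
\theta^{-1/2}=1+\tfrac1{12}\Ric_y(x,x)+\OO(|x|^3),\quad
\Hess|x|^2\ge g.
\end{equation}
In the \emph{radial gauge}, which trivializes $\VV$ by $\pt_{xy}$, one has
$x^i\omega_i=0$ and
\begin{equation}\label{eq:radial}
\omega_i(x)=\int_0^1 s\,x^j\Omega_{ji}(sx)\,ds,
\qquad\text{so}\qquad
\partial_j\omega_i=\tfrac12\Omega_{ji}(0)+\OO(|x|).
\end{equation}
See~\cite[Ch.~1]{BGV04} for these formulas. Ricci and scalar curvature are
positive on spheres here, which is opposite to the convention of~\cite{FS16}.

Fix $D\in(0,D_*]$, and a smooth function $\chi$ of $d(x,y)$ that is $1$ for
$d\le D/2$ and $0$ for $d\ge 3D/4$.

\subsection{Kernel products and the $t$-norm}

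A \emph{kernel} is a Borel section $K(x,y)\in\Hom(\VV_y,\VV_x)$. Write
\[
K*K'(x,z)=\int_M K(x,y)K'(y,z)\,dy,
\]
and similarly $K*f$ for a section $f$. Put
\[
\norm{K}_\op=\max\Bigl(\sup_x\int|K|\,dy,\ \sup_y\int|K|\,dx\Bigr),
\qquad \norm{K}_\kr=\max\bigl(\norm{K}_\op,\norm{K}_\infty\bigr).
\]
Both $\norm{K*K'}_\kr$ and $\norm{K'*K}_\kr$ are at most
$\norm{K}_\op\norm{K'}_\kr$. For $t>0$ set
\[
h(t)=(2\pi t)^{-m/2}e^{-d^2/2t},\quad
G_t=\mathbf 1_{d<D}\,t^{-m/2}e^{-d^2/4t},\quad
\varepsilon_t=\min(t,1)\,e^{-D^2/20t}.
\]

\begin{definition}
The \emph{$t$-norm} $\norm{K}_{(t)}$ is the infimum of those $a>0$ for which
$|K|\le a(G_t+J)$ for some function $J\ge0$ with
$\norm{J}_\kr\le\varepsilon_t$.
\end{definition}

One may always take $J=(|K|/a-G_t)_+$. So, by the theorems of Fatou and Fubini,
a bound on the $t$-norm passes to pointwise limits and to averages. Since
$\norm{G_t}_\op\le2(4\pi)^{m/2}$,
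\begin{equation}\label{eq:control}
\norm{K}_\op=\OO\bigl(\norm{K}_{(t)}\bigr),\qquad
\norm{K}_\infty\le(1+t^{-m/2})\norm{K}_{(t)}.
\end{equation}

\begin{remark}\label{rm:same}
For $t\le1$ this is equivalent to the $t$-norm of~\cite{FS16}, where $D$ is also
taken small. The unit ball there consists of sums $K+J$ with
$\norm{J}_\kr\le\varepsilon_t$ and with $|K|$ bounded by an average over
$\lambda\in[1,2]$ of the functions
$\mathbf 1_{d<D}\,e^{B\sqrt t+Bd^2/5m}h(\lambda t)$. Each of these is at most a
multiple of $G_t$ depending only on $B$ and $m$, and the one with $\lambda=2$ is
at least $(4\pi)^{-m/2}G_t$.
\end{remark}

\begin{lemma}\label{lm:product}
There is a $\kappa\ge1$ such that, for all $s,t>0$,
\[
\norm{K*K'}_{(s+t)}\le\kappa\norm{K}_{(s)}\norm{K'}_{(t)}.
\]
\end{lemma}

\begin{proof}
Put $\tau=s+t$ and $\sigma=st/\tau$. In $(G_s+J)*(G_t+J')$ the three terms
containing $J$ or $J'$ have ker-norm $\OO(\varepsilon_\tau)$, because
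$\varepsilon$ is increasing and every factor has bounded op-norm. It remains to
bound $G_s*G_t(x,z)$, which vanishes unless $d(x,z)<2D$.

By the triangle and Cauchy--Schwarz inequalities,
\[
f(y)=d(x,y)^2/s+d(y,z)^2/t\ \ge\ d(x,z)^2/\tau,
\]
with equality at the point $u$ dividing the geodesic from $x$ to $z$ in the
ratio $s:t$. If $y$ is within $D$ of $x$ and $z$, the geodesic from $u$ to $y$
stays within $5D$ of both. There $\Hess f\ge g/\sigma$ by
Eq.~\eqref{eq:normal}, so $f(y)\ge f(u)+d(u,y)^2/2\sigma$. Integrating
$(st)^{-m/2}e^{-f/4}$ in normal coordinates at $u$ gives
\[
G_s*G_t(x,z)\le 2(8\pi)^{m/2}\,\tau^{-m/2}e^{-d(x,z)^2/4\tau}.
\]
Where $d<D$ this is a multiple of $G_\tau$. The part where $D\le d<2D$ has
ker-norm $\OO(\tau^{-m/2}e^{-D^2/4\tau})=\OO(\varepsilon_\tau)$.
\end{proof}

\subsection{Approximate semigroups and approximate heat kernels}

Families of kernels $K(t)$ are given for $0<t\le T$, with $T\le1$. Call two
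families \emph{close}, and write $K\approx K'$, if
$\norm{K(t)-K'(t)}_{(t)}=\OO(t^{3/2})$.

\begin{definition}
A family $K$ is an \emph{approximate semigroup} if, for some $C$,
\[
\norm{K(t)}_{(t)}\le C,\qquad
\norm{K(s)*K(t)-K(s+t)}_{(s+t)}\le C(s+t)^{3/2}.
\]
\end{definition}

By Lemma~\ref{lm:product}, a family close to an approximate semigroup is again
one.

Let $\Delta^*$ be the formal transpose of $\Delta$. It is the generalized
Laplacian on $\VV^*$ with the dual connection and the transposed potential. Let
$H=\partial_t-\frac12\Delta$ act on kernels in $x$, and let
$H^*=\partial_t-\frac12\Delta^*$ act in $y$. A \emph{test section} is a smooth
section of compact support.

\begin{definition}\label{def:ahk}
A family $K$ is an \emph{approximate heat kernel} for $\Delta$ if
$\norm{K(t)}_{(t)}=\OO(1)$, if $K(t)*f\to f$ pointwise as $t\to0$ for test
sections $f$, and if there are families $K_1\approx K\approx K_2$, vanishing
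where $d\ge1$, with
\[
\norm{HK_1(t)}_{(t)}+\norm{H^*K_2(t)}_{(t)}=\OO(t^{1/2}).
\]
Here $K_i$, $\partial_tK_i$, the first two $x$-derivatives of $K_1$ and the
first two $y$-derivatives of $K_2$ are to be jointly continuous.
\end{definition}

The approximate heat kernels of~\cite[Def.~5]{FS16} satisfy the hypotheses of
the next lemma, so Def.~\ref{def:ahk} includes them. That paper likewise
decreases $D$ on passing to approximate semigroups.

\begin{lemma}
Suppose $K$ is continuously differentiable, once in $t$ and twice in each of $x$
and $y$, where $d<D$. Suppose $K(t)*f\to f$ pointwise for test sections.
Suppose the $t$-norm of $K$ is $\OO(1)$, those of $\nabla_xK$ and $\nabla_yK$
are $\OO(1/t)$, and those of $HK$ and $H^*K$ are $\OO(t^{1/2})$. Then $K$
satisfies Def.~\ref{def:ahk} with $D/2$ in place of $D$.
\end{lemma}

\begin{proof}
If $\norm{J}_\kr\le\varepsilon_t$, then $\mathbf 1_{d\ge D/2}G_t+J$ has ker-norm
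$\OO(t^Ne^{-D^2/80t})$ for every $N$. So halving $D$ multiplies the $t$-norm of
any kernel by $\OO(1)$, and that of a kernel vanishing where $d<D/2$ by
$\OO(t^N)$. Take $K_1=K_2=\chi K$. The kernels $K-\chi K$, $H(\chi K)-\chi HK$
and $H^*(\chi K)-\chi H^*K$ vanish where $d<D/2$, and their original $t$-norms
are $\OO(1/t)$.
\end{proof}

\section{The limit of fine partitions}\label{sc:limit}

A \emph{partition} $P=(t_1,\dots,t_n)$ of $t$ is a list of positive numbers with
sum $t$. Put $|P|=\max t_i$ and $K^{*P}=K(t_1)*\cdots*K(t_n)$. A
\emph{refinement} of $P$ replaces each $t_i$ by a partition of $t_i$. Empty
products are omitted from the formulas below.

\subsection{Merging intervals}

\begin{lemma}\label{lm:young}
For an approximate semigroup $K$ there are $T_1>0$ and $A\ge1$ such that, for
every partition $P$ of $t$,
\begin{align}
\norm{K^{*P}-K(t)}_{(t)}&\le At^{3/2}&&\text{if } t\le T_1,\label{eq:young}\\
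\norm{K^{*P}}_{(t)}&\le Ae^{At}&&\text{if } |P|\le T_1.\label{eq:stable}
\end{align}
\end{lemma}

\begin{proof}
Put $b=C+1$ and $c=\kappa^2b^2C\sum_{j\ge1}(2/j)^{3/2}$, and choose $T_1\le T$
with $cT_1^{3/2}\le1$. Prove Eq.~\eqref{eq:young}, with constant $c$, by
induction on the number $n$ of parts. The case $n=1$ is trivial, and whenever
the estimate holds it gives $\norm{K^{*P}}_{(t)}\le b$.

In a partition of $t$ into $k$ parts, $2\le k\le n$, the $k-1$ sums
$t_i+t_{i+1}$ total at most $2t$. One of them is therefore at most $2t/(k-1)$.
Merging those two parts changes the product by
\[
K^{*P'}*\bigl[K(t_i)*K(t_{i+1})-K(t_i+t_{i+1})\bigr]*K^{*P''},
\]
where $P'$ and $P''$ have fewer than $n$ parts. The $t$-norm of this is at most
$\kappa^2b^2C\,(2t/(k-1))^{3/2}$. Starting from $P$, merge until one part
remains. Summing over $k$ completes the induction.

Now let $t$ be arbitrary and $|P|\le T_1$. Working from the left, group the
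parts into maximal consecutive blocks of length at most $T_1$. Two adjacent
blocks have total length more than $T_1$, so there are at most $1+2t/T_1$
blocks. Hence $\norm{K^{*P}}_{(t)}\le(\kappa b)^{1+2t/T_1}$.
\end{proof}

\begin{theorem}\label{th:limit}
Let $K$ be an approximate semigroup. There are kernels $K^\infty(t)$, for all
$t>0$, and a constant $A_1$ such that
\begin{equation}\label{eq:rate}
\norm{K^\infty(t)-K^{*P}}_{(t)}\le A_1e^{At}\,t\,|P|^{1/2}
\end{equation}
for every partition $P$ of $t$ with $|P|\le T_1$. In particular,
\begin{equation}\label{eq:suprate}
\norm{K^\infty(t)-K^{*P}}_\infty\le A_1e^{At}(1+t^{-m/2})\,t\,|P|^{1/2}.
\end{equation}
Moreover $K^\infty(s)*K^\infty(t)=K^\infty(s+t)$, and close families have the
same limit.
\end{theorem}

\begin{proof}
Let $Q$ refine $P$, with $Q_i$ the partition of $t_i$. Then
\[
K^{*Q}-K^{*P}=\sum_i K^{*(t_1,\dots,t_{i-1})}*\bigl[K^{*Q_i}-K(t_i)\bigr]
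*K^{*Q_{i+1}\cdots Q_n}.
\]
By Lemma~\ref{lm:young} this has $t$-norm at most
$\kappa^2A^3e^{At}\sum t_i^{3/2}\le A_1e^{At}t|P|^{1/2}$, with
$A_1=\kappa^2A^3$. Any two partitions have a common refinement, so
\[
\bigl\|K^{*P}-K^{*P'}\bigr\|_{(t)}\le A_1e^{At}t\bigl(|P|^{1/2}+|P'|^{1/2}\bigr).
\]
By Eq.~\eqref{eq:control} the products converge uniformly, and letting
$|P'|\to0$ gives Eq.~\eqref{eq:rate}. Concatenating partitions gives the
semigroup law. If $K'\approx K$, the same telescoping sum with $K'(t_i)$ in
place of $K^{*Q_i}$ shows that $K'^{*P}-K^{*P}\to0$.
\end{proof}

\begin{remark}
The theorem does not involve $\Delta$. Since $|P|\le t$, Eq.~\eqref{eq:rate} and
Rem.~\ref{rm:same} give the short-time bound $\OO(t^{5/4}|P|^{1/4})$
of~\cite[Thm.~2.1]{FS16}. Its constant depends only on $B$, $C$ and $m$, because
for small enough times $\kappa$ depends only on $m$ and the outer factors above
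are bounded by $b$.

That theorem also gives a supremum bound $\OO(te^{At}|P|^{1/(8m)})$. Its proof
divides $[0,t]$ into intervals of length at least $|P|^{1/(2m)}$, and so
presupposes $t\ge|P|^{1/(2m)}$. In that range Eq.~\eqref{eq:suprate} gives
$\OO(te^{At}|P|^{1/4})$. Some such restriction is needed. On $\mathbb R^m$ the
approximate heat kernel $K(t)=(1+t^{3/2})h(t)$ has
$K^{*P}=\prod(1+t_i^{3/2})\,h(t)$. For equal parts its error on the diagonal is
at least $(2\pi t)^{-m/2}t|P|^{1/2}$. Thus both the exponent $1/2$ and the
factor $t^{-m/2}$ in Eq.~\eqref{eq:suprate} are sharp.
\end{remark}

\subsection{Identifying the limit}

Let $K$ be an approximate heat kernel, with $K_1,K_2$ as in Def.~\ref{def:ahk}.
For fixed $x$, the maps $f\mapsto K_i(\tau)*f(x)$ are uniformly bounded in terms
of the supremum of $f$ on a compact ball. On test sections they converge to
$f(x)$. Hence, as $\tau\to0$,
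\begin{equation}\label{eq:identity}
K_i(\tau)*f_\tau\to f\quad\text{pointwise}
\end{equation}
whenever $f_\tau$ tends locally uniformly to a continuous $f$. Call a
time-dependent section $u$ \emph{classical} on $[a,b]$ if it is continuous, and
its first time derivative and first two spatial derivatives are continuous at
times in $(a,b]$.

\begin{lemma}\label{lm:duhamel}
If $u$ is classical on $[a,b]$, with $b-a\le T$ and with $u$ and $Hu$ bounded,
then
\[
K_2(b-a)*u(a)-u(b)=\int_0^{b-a}
\bigl[(H^*K_2)(\tau)*u(b-\tau)-K_2(\tau)*(Hu)(b-\tau)\bigr]\,d\tau .
\]
\end{lemma}

\begin{proof}
Since $K_2(x,\cdot\,;\tau)$ has compact support,
$(\Delta^*K_2)*u=K_2*\Delta u$. So the integrand is the $\tau$-derivative of
$K_2(\tau)*u(b-\tau)$. Eq.~\eqref{eq:identity} gives the limit at $\tau=0$.
\end{proof}

A \emph{heat kernel} for $\Delta$ is a smooth family $p(t)$, $t>0$, such that
$Hp=0$, $\norm{p(t)}_\op$ is bounded on bounded intervals, and $p(t)*f\to f$
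locally uniformly as $t\to0$ for test sections $f$. The next proof quotes
parabolic regularity in the following form: a distributional solution of the
heat equation of a smooth generalized Laplacian is smooth~\cite{Miz57}.

\begin{theorem}\label{th:heat}
An approximate heat kernel $K$ for $\Delta$ is an approximate semigroup, and its
limit $p=K^\infty$ is the unique heat kernel of $\Delta$. Moreover $H^*p=0$, and
every bounded classical solution of $Hu=0$ on $[0,t]$ satisfies
$u(t)=p(t)*u(0)$.
\end{theorem}

\begin{proof}
\emph{Convergence.} Apply Lemma~\ref{lm:duhamel} to $u=K_1(\cdot,z;\cdot)$ on
$[t,s+t]$. By Lemma~\ref{lm:product} the integrand has $(s+t)$-norm
$\OO((s+t)^{1/2})$, so
\[
\norm{K_2(s)*K_1(t)-K_1(s+t)}_{(s+t)}=\OO\bigl((s+t)^{3/2}\bigr).
\]
As $K_1\approx K\approx K_2$, all three are approximate semigroups. By
Thm.~\ref{th:limit} they have a common limit $p$, and taking $P=(t)$ shows
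$p\approx K$. The continuous kernels $K_1(t/n)^{*n}$ converge to $p(t)$ locally
uniformly in $(x,y,t)$, so $p$ is continuous.

\emph{The heat equations.} For a test section $f$, Lemma~\ref{lm:duhamel} with
$u\equiv f$ gives
\begin{equation}\label{eq:right}
p(\delta)*f-f=\tfrac12\int_0^\delta K_2(\tau)*\Delta f\,d\tau+\OO(\delta^{3/2})
\end{equation}
uniformly on $M$. In particular $p(\delta)*f\to f$ uniformly. Next let $\varphi$
be a test section of $\VV^*$ and $v$ a bounded continuous section of $\VV$, with
pairing $\langle\varphi,v\rangle=\int\varphi\cdot v$. Integrating the
$\tau$-derivative of $\langle\varphi,K_1(\tau)*v\rangle$ gives
\begin{equation}\label{eq:left}
\langle\varphi,p(\delta)*v-v\rangle
=\tfrac12\int_0^\delta\langle\Delta^*\varphi,K_1(\tau)*v\rangle\,d\tau
+\OO(\delta^{3/2}).
\end{equation}
Apply $p(t)*$ to Eq.~\eqref{eq:right}, take $v=p(\cdot,z;t)$ in
Eq.~\eqref{eq:left}, divide by $\delta$, and let $\delta\to0$. The semigroup
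law, Eq.~\eqref{eq:identity} and dominated convergence give the right
derivatives
\[
\partial_t\,p(t)*f(x)=\tfrac12\,p(t)*\Delta f(x),\qquad
\partial_t\langle\varphi,p(\cdot,z;t)\rangle
=\tfrac12\langle\Delta^*\varphi,p(\cdot,z;t)\rangle .
\]
A continuous function with continuous right derivative is $C^1$, so $H^*p=0$ and
$Hp=0$ as distributions. Adding them gives
$4\partial_tp=(\Delta_x+\Delta_y^*)p$, a heat equation on $M\times M$. Hence $p$
is smooth. Eqs.~\eqref{eq:control} and~\eqref{eq:stable} bound
$\norm{p(t)}_\op$, so $p$ is a heat kernel.

\emph{Uniqueness.} For a bounded classical solution $u$, Lemma~\ref{lm:duhamel}
gives $p(\delta)*u(a)-u(a+\delta)=\OO(\delta^{3/2})$ uniformly. With
$\delta=t/n$,
\[
p(t)*u(0)-u(t)=\sum_{j=1}^n
p(t-j\delta)*\bigl[p(\delta)*u(j\delta-\delta)-u(j\delta)\bigr]
=\OO(n\delta^{3/2}),
\]
where $p(0)*$ means the identity. Let $n\to\infty$. If $q$ is another heat
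kernel, taking $u=q*f$ for test sections $f$ shows that $q=p$.
\end{proof}

\section{The time-slicing kernel of a generalized Laplacian}\label{sc:laplace}

The kernel that Fine and Sawin obtain by discretizing the action is, in the
present sign conventions and in normal coordinates at $y$,
\begin{equation}\label{eq:kdelta}
K_\Delta(x,y;t)=\mathbf 1_{d<D}\,h(t)
\exp\Bigl(\tfrac1{12}\Ric_y(x,x)+\tfrac t{12}\scal(y)-\tfrac t2V(x)\Bigr)\pt_{xy}.
\end{equation}
There is no need to differentiate it, because it is close to the first-order
parametrix of Minakshisundaram and Pleijel~\cite{MP49}. The following identity
is the basis of their construction.

\begin{lemma}\label{lm:conj}
In normal coordinates and radial gauge at $y$, put
$L=\theta^{1/2}\circ\Delta\circ\theta^{-1/2}$. For any smooth function $a(x,t)$
with values in $\End(\VV_y)$,
\[
H\bigl(h\,\theta^{-1/2}a\bigr)
=h\,\theta^{-1/2}\bigl(\partial_t+t^{-1}x^i\partial_i-\tfrac12L\bigr)a .
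\]
\end{lemma}

\begin{proof}
Let $E=x^i\partial_i$. Gauss's lemma gives $\operatorname{grad}h=-hE/t$. Also
$\operatorname{div}E=m+E\log\theta$ and $\nabla_E=E$. By the product rule,
\[
H(hf)=h\bigl(\partial_t+t^{-1}E+(2t)^{-1}(E\log\theta)-\tfrac12\Delta\bigr)f .
\]
Substituting $f=\theta^{-1/2}a$ cancels the logarithmic term.
\end{proof}

\begin{theorem}\label{th:kdelta}
$K_\Delta$ is an approximate heat kernel for $\Delta$, with constants depending
only on $D$ and the tame bounds. Hence $K_\Delta^{*P}$ converges to the heat
kernel of $\Delta$, with the bounds of Eqs.~\eqref{eq:rate}
and~\eqref{eq:suprate}.
\end{theorem}

\begin{proof}
Clearly $K_\Delta=\OO(G_t)$. In normal coordinates and radial gauge at $x$,
$K_\Delta\,dy$ is $1+\OO(d+t)$ times the Gaussian measure of variance $t$,
restricted to $d<D$. So $K_\Delta(t)*f\to f$.

Put $W=\frac16\scal-V$ and
\[
K_1=\chi h\,\theta_y(x)^{-1/2}\,\pt_{xy}\bigl(1+\tfrac t2W(y)\bigr),\qquad
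K_2=\chi h\,\theta_x(y)^{-1/2}\bigl(1+\tfrac t2W(x)\bigr)\pt_{xy}.
\]
Work where $d<D$, in normal coordinates and radial gauge at $y$. For each $k$,
\begin{equation}\label{eq:trade}
d^k\,h=\OO(t^{k/2})\,G_t,
\end{equation}
and $1-\chi$ and its derivatives are $\OO(d^k)$. Since $\Ric$ and $V$ have
bounded covariant derivatives, Eq.~\eqref{eq:normal} shows that each of
$K_\Delta$, $K_1$ and $K_2$ equals
\[
h\,\bigl[1+\tfrac1{12}\Ric_y(x,x)+\tfrac t2W(y)+\OO(d^3+td+t^2)\bigr].
\]
By Eq.~\eqref{eq:trade} the three families are close.

Next apply $L$ to the constant function $1$. As $\Gamma$ and $\omega$ are
$\OO(d)$, Eqs.~\eqref{eq:delta}--\eqref{eq:radial} give
\[
L1=\sum_i\bigl(\partial_i^2\theta^{-1/2}+\partial_i\omega_i\bigr)(0)-V(y)+\OO(d)
=W(y)+\OO(d).
\]
So, for $a=1+\frac t2W(y)$,
\[
\bigl(\partial_t+t^{-1}x^i\partial_i-\tfrac12L\bigr)a
=\tfrac12\bigl(W(y)-L1\bigr)-\tfrac t4(L1)W(y)=\OO(d+t).
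\]
Derivatives of $\chi$ contribute $\OO(d^3/t)h$ to $HK_1$. Therefore
Lemma~\ref{lm:conj} and Eq.~\eqref{eq:trade} give $HK_1=\OO(t^{1/2})G_t$.

Finally, $K_2(x,y)$ is the transpose of the kernel $K_1(y,x)$ built from
$\Delta^*$, and $\Delta^*$ also satisfies the bounds of Sect.~\ref{ss:tame}. So
the same estimate gives $H^*K_2=\OO(t^{1/2})G_t$.
\end{proof}

\begin{remark}
Any family close to $K_\Delta$ is also an approximate heat kernel. This covers
the Berezin-integral kernels of~\cite[Sect.~3]{FS16}, which differ from
Eq.~\eqref{eq:kdelta}, on an exterior algebra bundle, by a factor $1+\OO(t^2)$.
\end{remark}

\section{Small-time asymptotics and the index theorem}\label{sc:index}

This section follows~\cite{MP49,Get86}; compare~\cite[Chs.~2 and~4]{BGV04}
and~\cite{Roe98}. Let $M$ be compact, fix $y\in M$, and use normal coordinates
and radial gauge at $y$. Define $a_0=1$ and
$a_k(x)=\frac12\int_0^1s^{k-1}(La_{k-1})(sx)\,ds$, so that
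\begin{equation}\label{eq:transport}
(k+x^i\partial_i)\,a_k=\tfrac12La_{k-1}.
\end{equation}

\begin{lemma}\label{lm:expansion}
As $t\to0$, $K_\Delta^\infty(y,y;t)\sim(2\pi t)^{-m/2}\sum_{k\ge0}t^ka_k(0)$.
\end{lemma}

\begin{proof}
Write $p=K_\Delta^\infty$. For $n\ge m/2$ let
$w=\chi h\,\theta^{-1/2}\sum_{k\le n}t^ka_k$. By Lemma~\ref{lm:conj} and
Eq.~\eqref{eq:transport}, $Hw$ is $-\frac12t^n\chi h\,\theta^{-1/2}La_n$ plus
exponentially small terms from $\chi$. So $Hw=\OO(t^{n-m/2})$ uniformly. Since
$H^*p=0$, the $s$-derivative of $p(t-s)*w(s)$ is $p(t-s)*Hw(s)$. The limits of
$p(t-s)*w(s)$ at $s=0$ and $s=t$ are $p(\cdot,y;t)$ and $w(t)$. The bound on
$\norm{p}_\op$ now gives $p(\cdot,y;t)-w(t)=\OO(t^{n+1-m/2})$.
\end{proof}

Suppose now that $m$ is even and that $\VV$ is a Clifford module with a Clifford
connection and Dirac operator $\dirac$. Let $e_i$ be a radially parallel
orthonormal frame, with dual frame $e^i$. In the radial gauge the Clifford
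multiplications $c^i=c(e^i)$ are constant. They generate the Clifford algebra
$\Cl$, filtered by the spans $\Cl_k$ of products of at most $k$ generators, and
$\End(\VV_y)=\Cl\otimes\Alg$ with $\Alg$ the commutant of $\Cl$. The curvature
decomposition and the Lichnerowicz formula \cite[Prop.~3.43, Thm.~3.52]{BGV04}
say that $\Delta=-\dirac^2$ has the form of Eq.~\eqref{eq:delta} for this
connection, with
\begin{equation}\label{eq:lich}
\Omega=\tfrac14\sum_{k,l}(Re_k,e_l)\,c^kc^l+F,\qquad
V=\sum_{i<j}F(e_i,e_j)\,c^ic^j+\tfrac14\scal .
\end{equation}
Here $R$ is the Riemann curvature, and the twisting curvature $F$ takes values
in $\Alg$.

Identify $\Cl$ with $\Lambda T_y^*M$ by sending $c^{i_1}\cdots c^{i_k}$ to
$e^I=e^{i_1}\wedge\dots\wedge e^{i_k}$ for $i_1<\dots<i_k$. Left multiplication
by $c^i$ becomes $e^i\wedge{}$ minus contraction with $e_i$. Let $\rho_k$ take
the component of degree $2k$, and put, at $y$,
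\[
\Rf_{ij}=\sum_{k<l}\bigl(R(e_k,e_l)e_i,e_j\bigr)\,e^k\wedge e^l,\qquad
\Ff=\sum_{k<l}F(e_k,e_l)\,e^k\wedge e^l .
\]

\begin{theorem}\label{th:index}
The kernel $K^\infty_\Delta$ of $e^{-t\dirac^2/2}$ has an expansion
$K_\Delta^\infty(y,y;t)\sim\sum_{k\ge0}A_kt^{k-m/2}$ with
$A_k\in\Cl_{2k}\otimes\Alg$, and
\[
\sum_{k=0}^{m/2}\rho_k(A_k)\,t^{k-m/2}
=(2\pi t)^{-m/2}\,{\det}^{1/2}\Bigl(\frac{t\Rf/4}{\sinh(t\Rf/4)}\Bigr)\,e^{-t\Ff/2}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lm:expansion} gives the expansion, with $A_k=(2\pi)^{-m/2}a_k(0)$.
Pass to Taylor series at $x=0$, and give $x^\nu e^I\otimes\Alg$ the weight
$|\nu|-|I|$. Put $Y=\Rf/4$. By Eqs.~\eqref{eq:radial} and~\eqref{eq:lich} and
the pair symmetry of $R$, the operator $\nabla_i$ is $\partial_i+x^jY_{ji}$,
which lowers weight by one, plus terms that do not lower weight. Hence $L$ is
the operator
\[
L_0=\sum_i(\partial_i+x^jY_{ji})^2-\Ff
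=\partial_i\partial_i+2x^jY_{ji}\partial_i-(x,Y^2x)-\Ff,
\]
which lowers weight by two, plus terms that lower it by at most one.

The operator $k+x^i\partial_i$ preserves weight and is invertible for $k\ge1$.
By induction on Eq.~\eqref{eq:transport}, every term of $a_k$ has weight at
least $-2k$, and the part $b_k$ of weight $-2k$ satisfies the same recursion
with $L_0$ in place of $L$. At $x=0$ this says that
$a_k(0)\in\Cl_{2k}\otimes\Alg$ and $\rho_k(a_k(0))=b_k(0)$. The series
$b=\sum t^kb_k$ is the unique formal solution of
\[
\bigl(\partial_t+t^{-1}x^i\partial_i-\tfrac12L_0\bigr)b=0,\qquad b|_{t=0}=1.
\]

Try $b=\exp\bigl(\phi(t)-\frac12(x,S(t)x)-\frac t2\Ff\bigr)$, with $S$ a power
series in $Y^2$. The entries of $Y$ commute with each other and with $\Ff$, and
$(x,YSx)=0$ because $YS$ is antisymmetric. The equation reduces to
\[
S'+2S/t+S^2=Y^2,\qquad \phi'=-\tfrac12\tr S .
\]
These are solved by $S=Y\coth(tY)-1/t$ and
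$\phi=\frac12\tr\log\bigl(tY/\sinh(tY)\bigr)$, which are power series vanishing
at $t=0$. This is Mehler's formula, and setting $x=0$ finishes the proof.
\end{proof}

\section{Conclusion}

Convergence of the time-sliced products uses the geometry only through
Lemma~\ref{lm:product}, and the size of the constant in that lemma is
irrelevant. Young's merging argument bounds the products, a telescoping sum gives
the sharp rate, and Duhamel's formula identifies the limit. The heat kernel,
together with the bounds on it that the index theorem requires, is obtained from
the path integral itself.

\end{document}
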